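\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\operatorname{E}}
\newcommand{\hb}{\bar h}

\title{Linear Hashing Has Cubic Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ keys from a universe of size $u$ are stored in $n$ chains using $h(x)=((ax+b)\bmod p)\bmod n$, where $a,b$ are random and $p\ge un/2$ is a prime. We prove that, for every set of keys, a given chain has length at least $t$ with probability $O(1/t^3)$. This is optimal for all $2\le t\le n$. The best previous bounds were $O(1/t^2)$ and $2^{O(\sqrt{\log n\log\log n})}/t^3$. The result also holds for the multiply-add-shift function of Dietzfelbinger [STACS 1996] with its usual word length.
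\end{abstract}

\section{Introduction}

We study two standard ways of hashing the universe $[u]=\{0,1,\ldots,u-1\}$ into $m$ buckets:
\[
 h(x)=((ax+b)\bmod W)\bmod m ,
 \qquad
 \hb(x)=\left\lfloor\frac{(ax+b)\bmod W}{W/m}\right\rfloor .
\]
In both, $a$ and $b$ are independent and uniform in $[W]$. For the Carter--Wegman function $h$ \cite{CW}, the modulus $W>m$ is a prime. For the multiply-add-shift function $\hb$ \cite{D}, the numbers $W\ge m$ are powers of two. We assume that $W\ge um/2$. For $\hb$ this is the usual requirement, under which the function is $2$-independent.

Let $X\subseteq[u]$ be a set of $n$ \emph{keys} and let $\lambda=n/m$. The \emph{load} $L_y$ of a bucket $y\in[m]$ is the number of keys that hash to $y$. The question we address is how large
\[
 \Pr[L_y\ge t]
\]
can be for a worst-case set $X$. To our knowledge it was open, already for $m=n$, whether this probability is $o(1/t^2)$ uniformly in $n$. In other words, it was not known whether a given chain behaves any better than $2$-independence guarantees.

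We answer the question up to a constant factor whenever $n\le m$. In Theorem~\ref{thm:upper} we prove that
\[
 \Pr[L_y\ge t]=O(\lambda^2/t^3)\qquad\text{for all } t\ge2 ,
\]
and in Theorem~\ref{thm:lower} we show that consecutive keys attain this bound for all $t\le n$. For $n>m$ and $t>6\lambda$ our upper and lower bounds differ by a factor $O(\log(2+\lambda))$.

For hashing with chaining and $m=n$ it follows that the expected number of keys in chains of length at least $t$ is $O(n/t^2)$. It also follows that the time to find a random stored key has second moment $O(\log n)$. Both bounds are tight (Corollary~\ref{cor}). In Theorem~\ref{thm:heights} we use the same argument to bound the number of triples of integers whose differences have a ratio of small height.

The idea is to record, for each key in the bucket, the quotient that is discarded when $ax+b$ is reduced modulo $W$. This turns the bucket into a set of points in $\Z^2$. Triples that are not collinear turn out to be no more likely than under a fully random function. Long collinear subsets correspond to points where many lines of a periodic arrangement meet, and we count those with the crossing lemma. The proof needs $W=\Omega(um)$, and we make no claim for smaller moduli.

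\subsection{Related work}

With $2$-independence alone one gets $\Pr[L_y\ge t]=O(\lambda^2/t^2)$. For $m=n$ this leaves $O(n/t)$ keys in buckets of load at least $t$, an estimate that Baran et al.\ \cite{BDP} use for 3SUM. An example of Alon et al.\ \cite{ADMPT} shows that this cannot be improved at $t=\sqrt n$ for linear maps over a field of square order $n$.

Konyagin et al.\ \cite{KRS} consider a real multiplier and count triples of keys in a bucket by their heights. With the estimates of \cite{AP,AR} this gives $2^{O(\sqrt{\log n\log\log n})}/t^3$ for $m=n$; see also \cite{BCKKW}. This is the closest earlier result, and our Lemma~\ref{lem:triples} refines their count. The loss comes from fixing one key and bounding a GCD sum over the other two. Bringmann et al.\ \cite{BFN} obtain a logarithmic loss for dense key sets. They also show that for general sets a super-polylogarithmic loss is unavoidable if one conditions on the hash value of a specified key. Our proof never fixes a key.

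The maximum load is a different quantity, and we do not determine it. For $m=n$, Knudsen \cite{K} bounds its expectation by $O(\sqrt[3]{n\log n})$ for every prime modulus, and Bakshi et al.\ \cite{BCKKW} prove a lower bound of $\exp(\Omega(\log n/\log\log n))$. Comparisons between real and modular multipliers appear in \cite{We,BCKKW}.

Lemma~\ref{lem:st} is a periodic form of the Szemer\'edi--Trotter theorem \cite{ST}, proved by the method of Sz\'ekely \cite{Sz}. Guth et al.\ \cite{GSW} prove a similar cubic decay for well-spaced tubes, with an $\varepsilon$ loss in the exponent. The lower bound uses multipliers close to fractions with small denominators, as do P\u{a}tra\c{s}cu and Thorup \cite{PT}.

\section{Preliminaries}

We write $\T=\R/\Z$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. An \emph{interval} of $\Z_W=\Z/W\Z$ is a set of consecutive residues. Euler's function is denoted by $\varphi$. Implied constants are absolute unless we say otherwise.

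We use the \emph{crossing lemma} \cite{ACNS,L} in the following form \cite{AZ}. If a simple graph with $V$ vertices and $E\ge4V$ edges is drawn in the plane, then at least $E^3/(64V^2)$ pairs of edges cross.

The \emph{height} of three integers $x_1<x_2<x_3$ is the denominator of $(x_2-x_1)/(x_3-x_1)$ in lowest terms. For $Y\subseteq\Z$ and $v=(\alpha_0,\beta_0)\in\R^2$ we let
\[
 Y(v)=\{x\in Y\mid \alpha_0x+\beta_0\in\Z\}.
\]
This set depends only on $v$ modulo $\Z^2$.

Most of the work is done in the following \emph{real model}. Fix a set $X$ of $n$ integers and a width $0<\delta\le1/2$, and put $\mu=n\delta$. Choose $(\alpha,\beta)$ uniformly from $[0,1)^2$ and let
\[
 P=\{(x,k)\in X\times\Z \mid |\alpha x+\beta-k|\le\delta/2\},
 \qquad N=N_\delta=|P| .
\]
Each key gives at most one point of $P$, so $N$ counts the keys for which $\alpha x+\beta$ lies in an arc of $\T$ of length $\delta$. The position of the arc does not affect the distribution of $N$. For $x\ne x'$ the values $\alpha x+\beta$ and $\alpha x'+\beta$ are independent and uniform in $\T$. Hence
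\begin{equation}\label{eq:moments}
 \E[N]=\mu,\qquad \E[N(N-1)]=\mu^2-\mu\delta,\qquad \E[(N-\mu)^2]\le\mu .
\end{equation}

For $r\ge2$ we let $K_r$ be the number of lines that contain at least $r$ points of $P$. Among the ordered triples of distinct points of $P$, we let $S$ count those that are collinear and $T$ those that are not. Thus $S+T=N(N-1)(N-2)$.

\section{Main Result}

We first prove the tail bound in the real model, which is Lemma~\ref{lem:real}. It rests on a bound for $K_r$ (Lemmas~\ref{lem:st} and \ref{lem:rich}) and a bound for $T$ (Lemma~\ref{lem:triples}). We then pass to $h$ and $\hb$.

\begin{lemma}\label{lem:st}
Let $Y\subseteq\Z$ be finite and let $s\ge2$ be an integer. The number of $v\in[0,1)^2$ with $|Y(v)|\ge s$ is at most
\[
 \frac{64}{s^3}\sum_{\substack{x,x'\in Y\\ x<x'}}(x'-x).
\]
\end{lemma}

\begin{proof}
Call $v\in\R^2$ \emph{rich} if $|Y(v)|\ge s$. Let $M$ be the number of rich points in $[0,1)^2$, and let $\Sigma$ be the sum in the statement. For $x<x'$ there are exactly $x'-x$ points $v\in[0,1)^2$ with $x,x'\in Y(v)$. So $M\le\Sigma$, which proves the lemma for $s\le4$. Assume now that $s\ge5$ and $M\ge1$.

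For $x\in Y$ and $k\in\Z$, consider the line $\{(\alpha_0,\beta_0)\mid\alpha_0x+\beta_0=k\}$. Let $R$ be a large integer. The square $[0,R)^2$ meets $O_Y(R)$ of these lines. It contains $R^2M$ rich points, and each of them lies on at least $s$ lines.

Take these points as vertices, and join two of them by a segment if they are consecutive on one of the lines. Two points determine a line, so the graph is simple. A line with $j$ vertices gives at least $j-1$ edges. There are therefore at least $sR^2M-O_Y(R)$ edges, which exceeds $4R^2M$ when $R$ is large.

A pair of lines gives at most one pair of crossing edges, and only if the two lines meet inside the square. Exactly $R^2\Sigma$ pairs of lines do so. By the crossing lemma,
\[
 \frac{(sR^2M-O_Y(R))^3}{64R^4M^2}\le R^2\Sigma .
\]
Dividing by $R^2$ and letting $R\to\infty$ gives $s^3M\le64\Sigma$.
\end{proof}

The bound in Lemma~\ref{lem:st} grows with the distances between the keys. In the next lemma this cancels, because keys that are far apart stay in the bucket together only for a small range of multipliers.

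\begin{lemma}\label{lem:rich}
For every integer $r\ge2$ we have $\E[K_r]=O(\mu^2/r^3)$.
\end{lemma}

\begin{proof}
For $r=2$ this follows from $K_2\le\binom N2$ and \eqref{eq:moments}. Let $r\ge3$ and $s=\lfloor(r+1)/2\rfloor$. Then $s\ge2$, $s\ge r/2$ and $2s-1\le r$.

For each $v\in\R^2$, list $X(v)$ in increasing order and cut it into \emph{blocks} of $s$ consecutive elements, discarding fewer than $s$ elements at the end. Any $r$ consecutive elements of $X(v)$ contain a whole block. For a block $B$ we write $d(B)=\max B-\min B$ and
\[
 \Pi_B=\{(\xi,\eta)\in\R^2 \mid |\xi x+\eta|\le\delta/2\text{ for all }x\in B\}.
\]
Only the conditions for $\min B$ and $\max B$ matter, so $\Pi_B$ is a parallelogram of area $\delta^2/d(B)$.

Consider a line with at least $r$ points of $P$. It is not vertical, so its equation is $k=\alpha_0x+\beta_0$ for a unique $v=(\alpha_0,\beta_0)$. The points of $P$ on the line correspond to those $x\in X(v)$ that satisfy
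\[
 |(\alpha-\alpha_0)x+(\beta-\beta_0)|\le\delta/2 .
\]
This condition confines $x$ to an interval, so these keys are consecutive in $X(v)$ and contain a block $B$. Hence $(\alpha,\beta)\in v+\Pi_B$, and $K_r$ is at most the number of pairs $(v,B)$ with this property. The blocks depend only on $v$ modulo $\Z^2$. Integrating over $(\alpha,\beta)\in[0,1)^2$ therefore gives
\begin{equation}\label{eq:blocks}
 \E[K_r]\le\delta^2\sum_{v\in[0,1)^2}\ \sum_{B\text{ a block of }X(v)}\frac1{d(B)} .
\end{equation}

Let $D\in\{1,2,4,\ldots\}$, and let $M_D$ be the number of pairs $(v,B)$ in \eqref{eq:blocks} with $D\le d(B)<2D$. For $i\in\Z$ put $Y_i=X\cap[2Di,2Di+4D)$. If such a block has its minimum in $[2Di,2Di+2D)$, then $B\subseteq Y_i$, and so $|Y_i(v)|\ge s$. For given $v$ and $i$ there are at most two such blocks, since their minima are more than $D$ apart.

We apply Lemma~\ref{lem:st} to each $Y_i$. A pair of keys lies in at most two of the sets $Y_i$, and in none of them unless the keys differ by less than $4D$. So
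\[
 M_D\le\frac{256}{s^3}\sum_{\substack{x,x'\in X\\ 0<x'-x<4D}}(x'-x).
\]
For a fixed pair $x<x'$, the sum of $(x'-x)/D$ over the powers of two $D>(x'-x)/4$ is at most $8$. We conclude from \eqref{eq:blocks} that
\[
 \E[K_r]\le\delta^2\sum_D\frac{M_D}{D}\le\delta^2\cdot\frac{256}{s^3}\cdot8\binom n2\le\frac{2^{13}\mu^2}{r^3}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:triples}
Let $x_1<x_2<x_3$ be keys with height $H$. The probability that they give three collinear points of $P$ is $\delta^2/H$. The probability that they give three points of $P$ that are not collinear is at most $\delta^3$. In particular, $\E[T]\le\mu^3$.
\end{lemma}

\begin{proof}
Write $(x_2-x_1)/(x_3-x_1)=c_3/H$ in lowest terms and let $c_1=H-c_3$. Then $Hx_2=c_1x_1+c_3x_3$. The values $\theta_i=\alpha x_i+\beta\in\T$ therefore satisfy
\begin{equation}\label{eq:relation}
 H\theta_2=c_1\theta_1+c_3\theta_3 .
\end{equation}
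Translation of $(\alpha,\beta)$ by $(1,-x_1)/(x_3-x_1)$ preserves the uniform measure on $\T^2$. It fixes $\theta_1$ and $\theta_3$, and it adds $c_3/H$ to $\theta_2$. Since $c_3$ and $H$ are coprime, it follows that given $(\theta_1,\theta_3)$ the value $\theta_2$ is uniform among the $H$ solutions of \eqref{eq:relation}.

Suppose that the three keys give points $(x_i,k_i)\in P$, and let $e_i=\alpha x_i+\beta-k_i$. The integer
\[
 \Delta=Hk_2-c_1k_1-c_3k_3=c_1e_1+c_3e_3-He_2
\]
is zero exactly when the points are collinear. For given $e_1,e_3$, the value $\Delta=j$ corresponds to the solution $e_2=(c_1e_1+c_3e_3-j)/H$. The pair $(\theta_1,\theta_3)$ is uniform in $\T^2$. So the probability that all three keys give points and $\Delta=j$ equals $\rho(j)$, where for real $\tau$ we define
\[
 \rho(\tau)=\frac1H\operatorname{area}\left\{(e_1,e_3)\in\left[-\tfrac\delta2,\tfrac\delta2\right]^2 \;\middle|\; |c_1e_1+c_3e_3-\tau|\le\tfrac{H\delta}2\right\}.
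\]
For $\tau=0$ the last condition always holds, and so $\rho(0)=\delta^2/H$.

The function $\rho$ is $1/(c_1c_3H)$ times the convolution of the indicator functions of three intervals centred at $0$, of lengths $c_1\delta$, $c_3\delta$ and $H\delta$. Thus $\rho$ has integral $\delta^3$. It is also even and log-concave, and hence non-increasing on $[0,\infty)$. This gives
\[
 \sum_{j\ne0}\rho(j)\le\int_\R\rho(\tau)\,d\tau=\delta^3 .
\]
Summing over the ordered triples of keys gives $\E[T]\le n^3\delta^3=\mu^3$.
\end{proof}

\begin{lemma}\label{lem:real}
For every integer $t\ge2$ with $t>2\mu$ we have
\[
 \Pr[N\ge t]=O\!\left(\frac{\mu^2\log(2+\mu)}{t^3}\right).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:heavy}
 \E\left[T\,\mathbf 1_{N>2\mu}\right]=O\!\left(\mu^2\log(2+\mu)\right).
\end{equation}
For $\mu\le1$ this is immediate from Lemma~\ref{lem:triples}, so assume that $\mu>1$. We remove the main term of $T$ by subtracting a quadratic in $N$. Let
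\[
 Z=N-\mu,\qquad Q=3\mu N(N-1)-3\mu^2N+\mu^3 .
\]
By \eqref{eq:moments} we have $\E[Q]=\mu^3-3\mu^2\delta$. So Lemma~\ref{lem:triples} gives $\E[T-Q]\le2\mu^2$.

If $N\le2\mu$, then $|Z|\le\mu$ and
\[
 S+T-Q=Z^3-3NZ+2N\ge-\mu Z^2-6\mu|Z|\ge-4\mu(Z^2+1).
\]
If $N>2\mu$, then $N<2Z$ and $Q\le3\mu N^2\le12\mu Z^2$. In both cases
\begin{equation}\label{eq:pointwise}
 T\,\mathbf 1_{N>2\mu}\le(T-Q)+S\,\mathbf 1_{N\le2\mu}+12\mu(Z^2+1).
\end{equation}
The last term has expectation at most $24\mu^2$ by \eqref{eq:moments}. A line with exactly $\ell$ points of $P$ contributes $\sum_{r=3}^{\ell}3(r-1)(r-2)$ to $S$. Hence Lemma~\ref{lem:rich} gives
\[
 \E\left[S\,\mathbf 1_{N\le2\mu}\right]\le\sum_{3\le r\le2\mu}3r^2\E[K_r]=O\!\left(\mu^2\log(2+\mu)\right).
\]
Taking expectations in \eqref{eq:pointwise} proves \eqref{eq:heavy}.

Now suppose that $N\ge t$. If some line contains more than $N/2$ points of $P$, then $K_r\ge1$ for $r=\lfloor t/2\rfloor+1$. Otherwise, for any two points of $P$ there are at least $N/2$ points off the line through them, and so $T\ge N(N-1)N/2\ge t^3/4$. Since $t>2\mu$, Markov's inequality gives
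\[
 \Pr[N\ge t]\le\E\left[K_{\lfloor t/2\rfloor+1}\right]+\frac4{t^3}\E\left[T\,\mathbf 1_{N>2\mu}\right].
\]
The lemma follows from Lemma~\ref{lem:rich} and \eqref{eq:heavy}.
\end{proof}

The last lemma compares both hash functions with the real model.

\begin{lemma}\label{lem:transfer}
Let $X\subseteq[u]$ with $u\ge2$, and let $L_y$ be the load of a bucket under $h$ or $\hb$.
\begin{itemize}
\item[1.] If $W\ge um/2$ and $m\ge6$, then $\Pr[L_y\ge t]\le\Pr[N_{3/m}\ge t]$ for all $t$.
\item[2.] If $W\ge4um$, then $\Pr[L_y\ge t]\ge\Pr[N_{1/(2m)}\ge t]$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that $L_y$ is distributed as the number of $x\in X$ with $ax+b\in I$, for an interval $I\subseteq\Z_W$ of size $\lfloor W/m\rfloor$ or $\lceil W/m\rceil$. For $\hb$ this is the definition. For $h$ we argue as in \cite{K}. The residues sent to $y$ form a progression with difference $m$, and multiplication by $m^{-1}\in\Z_W$ turns it into an interval. The pair $(m^{-1}a,m^{-1}b)$ is again uniform, which proves the claim.

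Write $I=\{w,w+1,\ldots,w+|I|-1\}$. Choose $\xi,\eta$ independently and uniformly from $[0,1)$, and put $\alpha=(a+\xi)/W$ and $\beta=(b+\eta)/W$. Then $(\alpha,\beta)$ is uniform in $[0,1)^2$, and for every $x\in[u]$,
\[
 0\le(\alpha x+\beta)-\frac{ax+b}{W}<\frac uW .
\]
If $ax+b\in I$, then $\alpha x+\beta$ lies in the arc from $w/W$ to $(w+|I|-1+u)/W$. In the first case this arc has length at most $1/m+u/W\le3/m$.

Conversely, if $\alpha x+\beta$ lies in the arc from $(w+u)/W$ to $(w+|I|-1)/W$, then $ax+b\in I$. In the second case this arc has length at least $1/m-(u+2)/W\ge1/(2m)$.
\end{proof}

We can now prove the upper bound.

\begin{theorem}\label{thm:upper}
Let $X\subseteq[u]$ be a set of $n$ keys that are hashed into $m$ buckets by $h$ or $\hb$ with $W\ge um/2$, and let $\lambda=n/m$. For every bucket $y$ and every integer $t\ge2$ with $t>6\lambda$,
\[
 \Pr[L_y\ge t]=O\!\left(\frac{\lambda^2\log(2+\lambda)}{t^3}\right).
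\]
If $n\le m$, then $\Pr[L_y\ge t]=O(\lambda^2/t^3)$ for every integer $t\ge2$.
\end{theorem}

\begin{proof}
We may assume that $t\le n$. Then $u\ge2$, and $t>6\lambda$ implies that $m>6$. The first bound follows from Lemma~\ref{lem:transfer} and from Lemma~\ref{lem:real} with $\delta=3/m$ and $\mu=3\lambda$.

If $n\le m$, then $\log(2+\lambda)=O(1)$. The only values of $t$ not yet covered satisfy $2\le t\le6\lambda\le6$. For these we have $\lambda^2/t^3=\Omega(1)$, so there is nothing to prove.
\end{proof}

Next we show that consecutive keys give a matching lower bound.

\begin{theorem}\label{thm:lower}
Let the keys $X=[n]$ be hashed into $m$ buckets by $h$ or $\hb$ with $W\ge4nm$, and let $\lambda=n/m$. For every bucket $y$ and every integer $t$ with $\max\{2,\lambda\}\le t\le n$,
\[
 \Pr[L_y\ge t]=\Omega\!\left(\frac{\lambda^2}{t^3}\right).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer} with $u=n$, it is enough to prove the bound for $N=N_\delta$ with $\delta=1/(2m)$. For $1\le d\le n/t$ and $i,x\in[d]$ with $\gcd(i,d)=1$, let $A_{d,i,x}$ be the event that
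\[
 \left\|\alpha-\frac id\right\|\le\frac{\delta}{4n}
 \qquad\text{and}\qquad
 \|\alpha x+\beta\|\le\frac\delta4 .
\]
It has probability $\delta^2/(4n)$. When it occurs, each of the $t$ keys $x+jd$ with $j\in[t]$ satisfies $\|\alpha(x+jd)+\beta\|\le\delta/2$, and so $N\ge t$.

These events are disjoint. Two different fractions $i/d$ and $i'/d'$ have distance at least $1/(dd')\ge t^2/n^2$ in $\T$, and this exceeds $\delta/(2n)=\lambda/(4n^2)$. For a single fraction and different $x,x'\in[d]$, the two events together would give $\|\alpha(x-x')\|\le\delta/2$. But $1/d\ge t/n\ge2\delta$, and therefore $\|\alpha(x-x')\|\ge1/d-\delta/4>\delta/2$.

Adding the probabilities gives
\[
 \Pr[N\ge t]\ge\frac{\delta^2}{4n}\sum_{d\le n/t}d\,\varphi(d)
 =\Omega\!\left(\frac{\delta^2}{n}\cdot\frac{n^3}{t^3}\right)
 =\Omega\!\left(\frac{\lambda^2}{t^3}\right). \qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
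In the setting of Theorem~\ref{thm:upper}, let $m=n\ge2$. For every integer $2\le t\le n$, the expected number of keys in buckets of load at least $t$ is $O(n/t^2)$. For every fixed $\gamma\ge1$, with constants depending on $\gamma$,
\[
 \E\Bigl[\sum_{y}L_y^\gamma\Bigr]=
 \begin{cases}
  O(n) & \text{if }\gamma<3,\\
  O(n\log n) & \text{if }\gamma=3,\\
  O(n^{\gamma-2}) & \text{if }\gamma>3.
 \end{cases}
\]
All of these bounds are tight for $X=[n]$ and $W\ge4n^2$.
\end{corollary}

\begin{proof}
We have
\begin{align*}
 \E\left[L_y\mathbf 1_{L_y\ge t}\right]&=t\Pr[L_y\ge t]+\sum_{k=t+1}^n\Pr[L_y\ge k],\\
 \E\left[L_y^\gamma\right]&=\sum_{k=1}^n\bigl(k^\gamma-(k-1)^\gamma\bigr)\Pr[L_y\ge k].
\end{align*}
Insert the bounds of Theorems~\ref{thm:upper} and \ref{thm:lower} with $\lambda=1$, and sum over $y$.
\end{proof}

We end with the bound on heights. A GCD sum estimate for each fixed key bounds the sum below by $n^22^{O(\sqrt{\log n\log\log n})}$ \cite{KRS,AR}. Lemmas~\ref{lem:rich} and \ref{lem:triples} give its exact order in the worst case.

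\begin{theorem}\label{thm:heights}
Let $X$ be a set of $n\ge4$ integers and let $2\le H_0\le\infty$. Summing over the triples $x_1<x_2<x_3$ in $X$ whose height $H$ is at most $H_0$, we have
\[
 \sum\frac1H=O\!\left(n^2\log\min\{n,H_0\}\right).
\]
This is tight for $X=[n]$. In particular, for finite $H_0$ there are $O(n^2H_0\log H_0)$ such triples.
\end{theorem}

\begin{proof}
Use the real model with any width $\delta$. By Lemma~\ref{lem:triples}, the expected number of these triples that give collinear points of $P$ is $\delta^2\sum1/H$.

A triple is determined by its two outer keys and the fraction $(x_2-x_1)/(x_3-x_1)$, and there are at most $H_0^2$ possible fractions. So a line with $\ell$ points of $P$ carries at most $\min\{\ell^3,\ell^2H_0^2\}$ of the triples. We group the lines by the power of two $r$ with $r\le\ell<2r$. By Lemma~\ref{lem:rich},
\[
 \delta^2\sum\frac1H\le\sum_{r}8\min\{r^3,r^2H_0^2\}\E[K_r]
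 =O(n^2\delta^2)\sum_r\min\left\{1,\frac{H_0^2}{r}\right\},
\]
where $r$ runs over the powers of two in $[2,n]$. The last sum is $O(\log\min\{n,H_0\})$, which proves the upper bound.

For $X=[n]$ and $2\le H\le n/2$, each of the $\varphi(H)$ fractions with denominator $H$ comes from $\sum_{g\ge1}\max\{0,n-gH\}\ge n^2/(8H)$ triples. Since $\sum_{2\le H\le M}\varphi(H)/H^2=\Omega(\log M)$ for $M\ge2$, the bound is tight.
\end{proof}

\end{document}
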